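\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}[section]

\begin{document}

\title{A Short Proof of the Central Limit Theorem for Gromov Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bj\"orklund's central limit theorem and law of the
iterated logarithm for random walks on Gromov hyperbolic spaces, including the
positivity of the drift and of the variance. A minimum principle shows that the
walk moves away from every point of the space. From this we deduce that the
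centered displacement stays within an almost surely bounded distance of a
martingale with stationary increments. No stationary measure, spectral gap or
pivotal time is used, and no assumption on the horofunction boundary is needed.
\end{abstract}

\maketitle

\section{Introduction}

A sum of $n$ independent copies of a square integrable random variable has
Gaussian fluctuations of size $\sqrt n$, and its largest excursions have size
$\sqrt{n\log\log n}$. Since the work of Furstenberg and Kesten \cite{FK60} on
random matrices, similar laws have been sought for non-commutative products.

The products considered here are products of isometries. Fix a metric space
$(X,d)$, a point $o\in X$ and a probability measure $\mu$ on $\Isom(X)$. Let
$g_1,g_2,\ldots$ be independent with law $\mu$, and put
\[
Z_n=g_1\cdots g_n,\qquad A=\lim_{n\to\infty}\frac1n\,\E\, d(Z_no,o).
\]
The question is how $d(Z_no,o)$ fluctuates around $nA$. For free groups it was
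answered by Sawyer and Steger \cite{SS87} and by Ledrappier \cite{Le01}.
Bj\"orklund \cite{Bj10} obtained the following result for hyperbolic groups. Here
$\mu$ is said to have an \emph{exponential moment} if
$\int e^{\beta d(go,o)}\,d\mu(g)<\infty$ for some $\beta>0$.

\begin{thm}\label{thm:green}
Let $\Gamma$ be a hyperbolic group which is neither finite nor virtually $\Z$,
and let $d$ be the Green metric of a simple random walk on $\Gamma$. Let $\mu$
have an exponential moment, and let its support generate $\Gamma$ as a semigroup
(for symmetric $\mu$, this is the same as generating it as a group). Then $A>0$,
and \eqref{eq:limits} below holds with $o=e$ and some $\sigma>0$.
\end{thm}

He derived it from a theorem on hyperbolic spaces, which we shall prove in a more
general form. Let $\Gamma^+$ be the set of non-empty products of elements of
$\supp\mu$. We call $\mu$ \emph{non-elementary} if $\Gamma^+o$ is unbounded and
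no non-empty finite subset of the Gromov boundary $\partial X$ is
$\Gamma^+$-invariant.

\begin{thm}\label{thm:main}
Let $(X,d)$ be a separable Gromov hyperbolic space, and let $\mu$ be a
non-elementary Borel probability measure on $\Isom(X)$ with an exponential
moment. Then $A>0$, and there is $\sigma\ge0$ such that
\begin{equation}\label{eq:limits}
\frac{d(Z_no,o)-nA}{\sqrt n}\Longrightarrow N(0,\sigma^2),\qquad
\limsup_{n\to\infty}\frac{d(Z_no,o)-nA}{\sqrt{2n\log\log n}}=\sigma
\quad\text{a.s.}
\end{equation}
If $\mu$ is symmetric, or more generally if $e\in\Gamma^+$, then $\sigma>0$.
\end{thm}

In \cite{Bj10} the measure is symmetric, the space is proper, and its
horofunction boundary is required to coincide with $\partial X$. The
unboundedness of the orbit is implicit there, and it is necessary for $A>0$. We
have also corrected the normalization: in \cite{Bj10} one letter stands both for
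the variance and for the upper limit taken with $\sqrt{n\log\log n}$, whereas
these equal $\sigma^2$ and $\sqrt2\,\sigma$.

Several proofs of results of this kind are known. The one in \cite{Bj10} starts
from the convergence of the walk to the boundary and the positivity of the drift,
and solves a cohomological equation by means of a spectral gap. Benoist and Quint
\cite{BQ16} solve that equation under a second moment assumption, using the
regularity of stationary measures. Mathieu and Sisto \cite{MS20} avoid the
boundary: they deduce the central limit theorem from \emph{deviation
inequalities}, that is, uniform bounds on Gromov products along the walk, through
variance estimates and a dyadic decomposition. For general hyperbolic spaces such
inequalities have been obtained in two ways. One \cite{Su20,BMSS23} rests on the
boundary theory of Maher and Tiozzo \cite{MT18}. The other uses Gou\"ezel's
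pivotal times \cite{Go22}; with it Choi \cite{Ch23} proved both laws in
\eqref{eq:limits} for discrete measures with a second moment.

Thus it is the proof, rather than the limit laws, that is new here. It has three
steps.
\begin{enumerate}
\item For a suitable $m$, the mean distance from the walk to any given point
increases by a large amount in $m$ steps. To see this, we look at a point where
the increase is almost smallest and compare three of its translates.
\item The hyperbolic inequality, applied with that given point as basepoint,
turns this into a deviation inequality.
\item An average of Doob martingales then approximates $d(Z_no,o)-nA$ with an
error that is almost surely bounded in $n$. This gives both limit laws and the
positivity of $\sigma$ at once.
\end{enumerate}
Apart from textbook facts, the proof of Theorem \ref{thm:main} quotes only the
classical limit theorems for stationary martingales.

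Each step has antecedents. The conclusion of the first is the uniform progress
property of \cite{MS20,Su20}, and our proof of it is a quantitative version of
Furstenberg's argument with atoms of maximal mass \cite{Fu63}. The exponential
estimate in the second step is used in \cite{MS20,Su20} to get linear progress.
The third step is closest to the work of Bj\"orklund and Hartnick \cite{BH11},
who approximate a quasimorphism along a random walk by a stationary martingale.
In our case the defect is bounded only in mean, and we take a weak limit of
averages, as in Kingman's decomposition of subadditive processes \cite{Ki68}.

Section \ref{sec:rw} contains the first two steps. Section \ref{sec:mart}
contains the third, which is valid in any separable metric space. The theorems
are deduced in Section \ref{sec:proofs}, where we also show that a second moment
suffices.

\section{Random Walks on Hyperbolic Spaces}\label{sec:rw}

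\subsection{Random Walks}

We give $\Isom(X)$ the compact--open topology. It is second countable, because
$X$ is separable. Every neighborhood of a product of $j$ elements of $\supp\mu$
has positive $\mu^{*j}$-measure. The steps $g_i$, $i\in\Z$, are realized as the
coordinates on $(\Omega,\Pb)=(\Isom(X),\mu)^{\Z}$. The shift $T$, given by
$g_i\circ T=g_{i+1}$, is ergodic, and $\F_i$ denotes the $\sigma$-algebra
generated by the $g_j$ with $j\le i$. Write
\[
|x|=d(x,o),\qquad |g|=|go|,\qquad Z_0=e,\qquad z_n=Z_no,\qquad a_n=\E|Z_n|.
\]
The sequence $a_n$ is subadditive, so $A=\lim a_n/n$ exists.

The Gromov product is $(x,y)_w=\frac12(d(x,w)+d(y,w)-d(x,y))$, and we omit $w$
when $w=o$. It is $1$-Lipschitz in each of its three variables, and
$0\le(x,y)\le|y|$. Our main object is the mean progress of the walk away from a
point $x$,
\begin{equation}\label{eq:f}
f_n(x)=\E\,d(x,z_n)-|x|=a_n-2\,\E(x,z_n).
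\end{equation}
We have $|f_n|\le a_n$, and by the independence of the steps
\begin{equation}\label{eq:markov}
\E\,[\,d(x,z_{j+n})-d(x,z_j)\mid\F_j\,]=f_n(Z_j^{-1}x).
\end{equation}

In the rest of this section $X$ and $\mu$ are as in Theorem \ref{thm:main}. We
begin with Ottaviani's stopping argument.

\begin{lem}\label{lem:unbounded}
The sequence $a_n$ is unbounded.
\end{lem}

\begin{proof}
Suppose that $a_n\le a$ for all $n$. Take $t>2a$, and let $\tau$ be the first $n$
with $|Z_n|>t$. As $\Gamma^+o$ is unbounded, $\Pb(|Z_j|>2t)>0$ for some $j$.
Almost surely, then, some block of $j$ consecutive steps has displacement greater
than $2t$, so $\tau<\infty$. On $\{\tau=k\}$ with $k\le n$ we have
$|Z_n|\ge t-|g_{k+1}\cdots g_n|$, and the last term is independent of this event.
Hence $a\ge a_n\ge(t-a)\Pb(\tau\le n)$. Letting $n\to\infty$ gives $t\le2a$, a
contradiction.
\end{proof}

\subsection{Gromov Hyperbolic Spaces}

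Hyperbolicity means that, for some $\delta\ge0$ and all $x,y,z,w\in X$,
\begin{equation}\label{eq:hyp}
(x,y)_w\ge\min\{(x,z)_w,(z,y)_w\}-\delta.
\end{equation}
The points of $\partial X$ are the classes of sequences $(x_n)$ with
$(x_n,x_m)\to\infty$, where $(x_n)$ and $(y_n)$ are identified if
$(x_n,y_n)\to\infty$; see \cite{Va05}. Sequences converging to distinct boundary
points have bounded Gromov products. The stabilizer of a point $\xi\in\partial X$
is closed: its elements satisfy $(gx,\xi)\ge(x,\xi)-|g|$ for all $x\in X$, this
inequality passes to limits, and it forces $g\xi=\xi$.

The following lemma is our only use of the boundary. Its two cases correspond to
the two types of horofunctions in \cite{MT18}. When $X$ is proper and geodesic,
the second case occurs only for bounded sequences, where the lemma is trivial.

\begin{lem}\label{lem:three}
Every sequence in $X$ has a subsequence $(x_n)$ with the following property.
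There is an open set $U\subset\Isom(X)^3$, meeting $(\Gamma^+)^3$, such that
\[
\sup_n\,(s_i^{-1}x_n,s_j^{-1}x_n)<\infty
\qquad\text{for all }(s_1,s_2,s_3)\in U\text{ and }i\ne j.
\]
\end{lem}

\begin{proof}
By a diagonal argument we may assume that $\phi(y)=\lim_n(x_n,y)$ exists for all
$y\in X$.

Suppose that $\phi$ is unbounded. By \eqref{eq:hyp},
$\liminf_{n,m}(x_n,x_m)\ge\phi(y)-\delta$ for every $y$, so $x_n$ converges to
some $\xi\in\partial X$. The set $\{s^{-1}\xi:s\in\Gamma^+\}$ is mapped into
itself by $g^{-1}$ for each $g\in\Gamma^+$. If it were finite it would be
invariant, so it is infinite. Let $U$ be the set of triples for which the points
$s_i^{-1}\xi$ are distinct.

Suppose that $\phi\le H<\infty$. Let $U$ be the set of triples with
$|s_j|>|s_i|+2H+\delta$ for $i<j$. It meets $(\Gamma^+)^3$ since $\Gamma^+o$ is
unbounded. For such a triple and $i<j$,
\begin{align*}
(s_j^{-1}x_n,s_j^{-1}o)&=|s_j|-(x_n,s_jo)\ \ge\ |s_j|-H-o(1),\\
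(s_i^{-1}x_n,s_j^{-1}o)&\le|s_i|+(x_n,s_is_j^{-1}o)\ \le\ |s_i|+H+o(1).
\end{align*}
For large $n$ the first product exceeds the second by more than $\delta$. Then
\eqref{eq:hyp} gives $(s_i^{-1}x_n,s_j^{-1}x_n)\le|s_i|+H+\delta+o(1)$.
\end{proof}

\subsection{A Minimum Principle}

Put $b_n=\inf_{x\in X}f_n(x)$. We shall see that if $x$ almost minimizes $f_n$,
then so do its translates, up to an error which does not grow with $n$. On the
other hand, the walk cannot head towards three divergent points at the same time.

\begin{lem}\label{lem:progress}
We have $\sup_nb_n=\infty$.
\end{lem}

\begin{proof}
Let $s_1,s_2,s_3$ be independent with law $\sum_{j\ge1}2^{-j}\mu^{*j}$. By
\eqref{eq:markov} and the triangle inequality,
\[
\E f_n(Z_j^{-1}x)=f_{n+j}(x)-f_j(x)\le f_n(x)+2ja_1,
\]
and therefore $\E f_n(s_i^{-1}x)\le f_n(x)+4a_1$. Choose $x_n$ with
$f_n(x_n)\le b_n+1$. Then
\begin{equation}\label{eq:V}
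V_n=\sum_{i=1}^3\big(f_n(s_i^{-1}x_n)-b_n\big)
\quad\text{satisfies}\quad V_n\ge0,\quad \E V_n\le3+12a_1.
\end{equation}

Now let $y_1,y_2,y_3$ be points whose pairwise Gromov products are at most $R$.
For any $z$, \eqref{eq:hyp} shows that at most one of the numbers $(y_i,z)$
exceeds $R+\delta$. Hence $\sum_i(y_i,z)\le|z|+2(R+\delta)$, and \eqref{eq:f}
gives
\begin{equation}\label{eq:tripod}
f_n(y_1)+f_n(y_2)+f_n(y_3)\ge a_n-4(R+\delta).
\end{equation}

By Lemmas \ref{lem:unbounded} and \ref{lem:three}, there is a subsequence along
which $a_n\to\infty$ and along which, on the event $(s_1,s_2,s_3)\in U$, the
points $s_i^{-1}x_n$ have bounded pairwise products. This event has positive
probability. If $b_n$ were bounded above, \eqref{eq:tripod} would give
$V_n\to\infty$ on this event along the subsequence. By Fatou's lemma, this
contradicts \eqref{eq:V}.
\end{proof}

\subsection{The Deviation Inequality}

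\begin{lem}\label{lem:deviation}
The constant $K=\sup_{x\in X}\E\,\sup_{n\ge0}\,(x,z_n)$ is finite.
\end{lem}

\begin{proof}
Choose $m\ge1$ with $c=b_m-\delta>0$. Fix $x\in X$ and put
\[
\xi_k=d(x,z_{km})-d(x,z_{(k-1)m})-\delta,\qquad
\eta_k=\delta+\sum_{(k-1)m<i\le km}|g_i|,\qquad
S_k=\sum_{i=1}^k\xi_i.
\]
The $\eta_k$ are identically distributed, and $\eta_k$ is independent of
$\F_{(k-1)m}$. Moreover $|\xi_k|\le\eta_k$, and
$\E[\xi_k\mid\F_{(k-1)m}]\ge c$ by \eqref{eq:markov}.

Let $qm\le n<(q+1)m$. Put $y_k=z_{km}$ for $0\le k\le q$, and $y_{q+1}=z_n$.
Induction on the length of this chain, using \eqref{eq:hyp} with basepoint $x$,
gives
\[
(o,z_n)_x\ge\min_{0\le k\le q}\big\{(y_k,y_{k+1})_x-(k+1)\delta\big\}.
\]
Since $(y_k,y_{k+1})_x\ge d(x,y_k)-d(y_k,y_{k+1})$, the $k$th term is at least
$|x|+S_k-\eta_{k+1}$. As $(x,z_n)=|x|-(o,z_n)_x$, we obtain
\begin{equation}\label{eq:W}
\sup_n\,(x,z_n)\le W:=\sup_{k\ge0}\,(\eta_{k+1}-S_k).
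\end{equation}
The inequality $e^{-u}\le1-u+u^2e^{|u|}$ shows that, for small $\eps>0$,
\[
\E[e^{-\eps\xi_k}\mid\F_{(k-1)m}]\le
\theta:=1-\eps c+\eps^2\,\E[\eta_1^2e^{\eps\eta_1}]<1.
\]
Consequently
\begin{equation}\label{eq:exp}
\E e^{\eps W}\le\sum_{k\ge0}\E e^{\eps\eta_{k+1}}\,\E e^{-\eps S_k}
\le\frac{\E e^{\eps\eta_1}}{1-\theta},
\end{equation}
and this bound does not depend on $x$.
\end{proof}

\section{Martingales for Random Walks on Metric Spaces}\label{sec:mart}

In this section we assume only that $\E|g_1|^2<\infty$ and that the constant $K$
of Lemma \ref{lem:deviation} is finite. By \eqref{eq:f},
$a_n-2K\le f_n\le a_n$. Taking $x=o$ in \eqref{eq:markov}, we get
$a_n-2K\le a_{j+n}-a_j\le a_n$. Averaging over $j=0,n,2n,\ldots$ gives
$a_n-2K\le nA\le a_n$. Hence
\begin{equation}\label{eq:mean}
|f_n(x)-nA|\le2K\qquad\text{for all }x\in X,\ n\ge0.
\end{equation}

\begin{lem}\label{lem:martingale}
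There is $D\in L^2(\F_1)$ with $\E[D\mid\F_0]=0$ such that the martingale
$M_n=\sum_{i=0}^{n-1}D\circ T^i$ satisfies
\[
\E\,\sup_{n\ge0}\big|\,|Z_n|-nA-M_n\big|\le6K.
\]
\end{lem}

\begin{proof}
We average the Doob martingales of the displacements over all time windows of a
given length $N$. For $p\in\Z$ put $L_p=|g_{p+1}\cdots g_{p+N}|$. By
\eqref{eq:markov} and \eqref{eq:mean},
\begin{equation}\label{eq:doob}
\big|\,\E[L_p\mid\F_i]-|g_{p+1}\cdots g_i|-(p+N-i)A\,\big|\le2K
\qquad(p\le i\le p+N).
\end{equation}
For $p<i\le p+N$, the differences
$\Delta_{p,i}=\E[L_p\mid\F_i]-\E[L_p\mid\F_{i-1}]$ therefore satisfy
\begin{equation}\label{eq:delta}
|\Delta_{p,i}|\le|g_i|+A+4K.
\end{equation}
Since $\Delta_{p,i}\circ T=\Delta_{p+1,i+1}$, we have
\[
D_N:=\frac1N\sum_{p=1-N}^{0}\Delta_{p,1},\qquad
D_N\circ T^{i-1}=\frac1N\sum_{p=i-N}^{i-1}\Delta_{p,i}.
\]
By \eqref{eq:delta} the sequence $D_N$ is bounded in $L^2$. Let $D$ be the weak
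limit of a subsequence. Like every $D_N$, it lies in the closed subspace
$L^2(\F_1)\ominus L^2(\F_0)$.

Fix $r\ge1$, and for $F\in L^2$ set
\[
\Phi(F)=\E\max_{0\le n\le r}\Big|\,|Z_n|-nA-\sum_{i=1}^nF\circ T^{i-1}\Big|.
\]
Let $N\ge r$ and $p\in J=\{r-N,\ldots,0\}$. The point
$y=(g_{p+1}\cdots g_0)^{-1}o$ is independent of the sequence $(z_n)$, and
\[
|g_{p+1}\cdots g_n|-|g_{p+1}\cdots g_0|=d(y,z_n)-|y|=|Z_n|-2(y,z_n).
\]
So \eqref{eq:doob}, applied with $i=n$ and with $i=0$, yields
\begin{equation}\label{eq:window}
\E\max_{0\le n\le r}\Big|\,|Z_n|-nA-\sum_{i=1}^n\Delta_{p,i}\Big|
\le4K+2\,\E\sup_n\,(y,z_n)\le6K.
\end{equation}
For $1\le i\le r$, the range $i-N\le p\le i-1$ consists of $J$ and $r-1$ further
indices. By \eqref{eq:delta}, $D_N\circ T^{i-1}$ thus differs from the average of
$\Delta_{p,i}$ over $p\in J$ by at most $\frac{2r}N(|g_i|+A+4K)$. Averaging
\eqref{eq:window} over $J$, we find $\limsup_N\Phi(D_N)\le6K$.

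The function $\Phi$ is convex and continuous on $L^2$, hence weakly lower
semicontinuous. So $\Phi(D)\le6K$, and it remains to let $r\to\infty$.
\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

We use the classical central limit theorem of Billingsley \cite{Bi61} and law of
the iterated logarithm of Stout \cite{St70}.

\begin{thm}\label{thm:classical}
Let $M_n$ be a martingale with $M_0=0$ whose increments form a stationary ergodic
sequence with finite variance $\sigma^2$. Then
$M_n/\sqrt n\Longrightarrow N(0,\sigma^2)$, and
$\limsup_nM_n/\sqrt{2n\log\log n}=\sigma$ almost surely.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:deviation}, Section \ref{sec:mart} applies. Since
$a_n\le nA+2K$ and $a_n$ is unbounded, $A>0$. By Lemma \ref{lem:martingale},
\[
Q=\sup_n\big|\,|Z_n|-nA-M_n\big|
\]
is almost surely finite. Hence \eqref{eq:limits} follows from Theorem
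\ref{thm:classical}, with $\sigma=\|D\|_2$.

Suppose that $\sigma=0$, so that $M_n=0$ for all $n$. Let $w$ be a product of
$j\ge1$ elements of $\supp\mu$, and let $k\ge1$. Since $|w^k|\le k|w|$, we have
$\Pb(|Z_{kj}|<k|w|+1)>0$. So almost surely there is an $n$ with
$|g_{n+1}\cdots g_{n+kj}|<k|w|+1$, and then
\[
kjA-2Q\le|Z_{n+kj}|-|Z_n|<k|w|+1.
\]
Letting $k\to\infty$ gives $|w|\ge jA>0$. In particular $e\notin\Gamma^+$.
Finally, if $\mu$ is symmetric, then $e=gg^{-1}\in\Gamma^+$ for any
$g\in\supp\mu$.
\end{proof}

To deduce Theorem \ref{thm:green} we only have to check the hypotheses. The Green
metric is $d(x,y)=-\log F(x,y)$, where $F(x,y)$ is the probability that the
simple random walk started at $x$ ever visits $y$. As in \cite{Bj10}, its
geometry is supplied by Ancona's work on the Martin boundary. We quote this in
the form given by Blach\`ere, Ha\"{\i}ssinsky and Mathieu
\cite[Corollary 1.2 and Theorem 1.7]{BHM11}.

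\begin{thm}\label{thm:ancona}
Let $\Gamma$ be a hyperbolic group which is neither finite nor virtually $\Z$.
The Green metric $d$ of a symmetric measure with finite generating support is
left invariant, Gromov hyperbolic and quasi-isometric to a word metric. The
Gromov boundary of $(\Gamma,d)$ is equivariantly homeomorphic to
$\partial\Gamma$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:green}]
Take $X=(\Gamma,d)$ and $o=e$. The semigroup $\Gamma^+=\Gamma$ contains $e$, is
unbounded, and has no finite orbit in $\partial\Gamma$. So Theorem \ref{thm:main}
applies and gives $\sigma>0$.
\end{proof}

\begin{rema}
We have shown that $\sigma=0$ implies $|w|\ge jA$ for every $j$ and every product
$w$ of $j$ elements of $\supp\mu$. The converse also holds, because in that case
$|Z_n|-nA\ge0$ and the limit law is carried by $[0,\infty)$. This does happen,
for example for the uniform measure on the two standard generators of a free
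group of rank two, taken without their inverses. Hence, for non-symmetric $\mu$,
generation in Theorem \ref{thm:green} has to be understood in the semigroup
sense.
\end{rema}

\begin{rema}
Both theorems remain true if $\E|g_1|^2<\infty$ replaces the exponential moment,
as in \cite{BQ16,Ch23}. The stronger assumption served only to bound $\E W$ in
the proof of Lemma \ref{lem:deviation}, and this can be done by truncation.
Choose $L$ so large that $\zeta_k=\eta_k\mathbf 1_{\{\eta_k>L\}}$ has mean at
most $c/4$, and put $\xi_k'=\xi_k\mathbf 1_{\{\eta_k\le L\}}-c/2$. Then
$\xi_k\ge\xi_k'+c/2-\zeta_k$ and $\eta_k\le L+\zeta_k$, so \eqref{eq:W} gives
\[
W\le L+\frac c2+\sup_{k\ge0}\Big(-\sum_{i=1}^k\xi_i'\Big)
+\sup_{k\ge0}\sum_{i=1}^{k}\Big(\zeta_i-\frac c2\Big).
\]
The $\xi_k'$ are bounded by $L+c/2$ and have conditional means at least $c/4$. By
the computation leading to \eqref{eq:exp}, the mean of the first supremum is
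bounded independently of $x$. The second supremum does not involve $x$. It is the
maximum of a real random walk with independent, identically distributed steps of
negative mean and finite variance, and such a maximum is integrable by a theorem
of Kiefer and Wolfowitz \cite{KW56}.
\end{rema}

\end{document}
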